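\documentclass[aps,prd,amsmath,amssymb,floatfix]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\e}{\epsilon}
\newcommand{\Hb}{\bar H}
\begin{document}

\title{\bf $f(R,T)=f(R)+\lambda T$ gravity models with a unique history from the big bang to cosmic acceleration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study flat Friedmann-Lema\^itre-Robertson-Walker universes filled with dust and radiation in $f(R,T)=f(R)+\lambda T$ gravity, with $\lambda>-4\pi$ and no ansatz for the scale factor. The function $f(R)$ ranges over a class that contains the Hu-Sawicki, Starobinsky, Tsujikawa and exponential dark energy models. We prove that a solution reaching zero scale factor with unbounded Ricci scalar exists if and only if $\lambda\geq0$, and that it is then unique. This solution follows the Einstein expansion law through the radiation and matter eras, with error bounds that are uniform in the fluid densities. Under an explicit condition on $f$ it meets no further singularity and tends to de Sitter space. All neighbouring solutions start from a sudden singularity at nonzero scale factor. The choice $\lambda=0$ gives these results for $f(R)$ gravity. We obtain parameter ranges for two models and discuss the Om diagnostic.
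\end{abstract}

\keywords{$f(R,T)$ gravity; cosmic acceleration; sudden singularities; Om diagnostic}

\maketitle

\section{Introduction}

General Relativity (GR) with a cosmological constant describes a universe that passes from a radiation era to a matter era and then accelerates. A theory that attributes the acceleration to modified gravity has to produce the same sequence from ordinary matter.

This is a demanding requirement for $f(R)$ gravity. The early models were unstable \cite{DK} or lacked a matter era \cite{AGPT}. Later models \cite{HS,Star,Tsu,Cog,Linder} have $f(0)=0$, satisfy $f_R>0$ and $f_{RR}>0$ at cosmological curvatures, and approach $R-2\Lambda$ for large $R$.

These later models have a difficulty of their own. The scalar mode, or scalaron, oscillates with an amplitude that grows towards the past \cite{Star,Tsu}. Appleby and Battye \cite{AB} and Frolov \cite{Frolov} found that it typically reaches $R=\infty$ at finite redshift; see also \cite{ABS,Cruz}. The nonoscillating evolution has been approximated by perturbative expansions \cite{Star,AB,Evans,BNP}. Such expansions do not decide whether an exact solution extends to the big bang, or how many do. Phase-space studies include \cite{AGPT,Guo,ACU} and, recently, a Lyapunov analysis of $R+\alpha R^n$ \cite{CS} and a formulation of the general Hu-Sawicki dynamics \cite{Chak}. Exact reconstruction \cite{HW} applies to specially designed functions $f$. We know of no existence and uniqueness theorem for the complete history in the models of \cite{HS,Star,Tsu,Cog,Linder}.

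Harko et al. \cite{Harko} extended the Lagrangian to depend on the trace $T$ of the energy-momentum tensor. The eras of this theory have been examined by reconstruction \cite{Houndjo} and by fixed-point methods \cite{SF}. Sahoo, Moraes, Sahoo and Bishi \cite{Sahoo} asked whether a term $\lambda T$ removes the problems of $f(R)$ cosmology. They imposed the hybrid law $a=t^\eta e^{\beta t}$ for three choices of $f(R)$ and reported a fluid whose ratio $p/\rho$ runs from about $1/3$ through $0$ to $-1$. In that construction the fluid itself ends as dark energy. Moreover, for the value $\eta=0.6$ used there, the index $w_{\rm eff}=-1-2\dot H/(3H^2)$ of the expansion never exceeds $1/9$.

In this article the sources are dust and radiation, and the three eras are derived from the field equations for a whole class of functions $f(R)$. The mechanical picture and the energy of the scalaron come from \cite{Frolov,ABS,Rev}. We add two exact inequalities. One confines a solution to a region in which the curvature decreases monotonically. The other compares two solutions, in the spirit of the relative energy method \cite{Dafermos}, and gives uniqueness.

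\section{Basic Formalism of $f(R)+\lambda T$ Gravity}

We use the field equations of \cite{Harko,Sahoo}. With $G=1$, signature $(+,-,-,-)$ and matter Lagrangian $L_m=-p$, they are
\begin{equation}\label{cov}
f_RR_{ij}-\tfrac12f(R)g_{ij}+(g_{ij}\Box-\nabla_i\nabla_j)f_R=(8\pi+\lambda)T_{ij}+\lambda\left(p+\tfrac12T\right)g_{ij}.
\end{equation}
For $T_{ij}=(\rho+p)u_iu_j-pg_{ij}$, the right-hand side is a conserved perfect fluid with density and pressure
\begin{equation}
\varrho=\left(8\pi+\tfrac32\lambda\right)\rho-\tfrac12\lambda p,\qquad
\Pi=\left(8\pi+\tfrac32\lambda\right)p-\tfrac12\lambda\rho .
\end{equation}
The absorption of a separate $T$ term into the matter sector is discussed in \cite{FC}.

We take $\lambda>-4\pi$, the interval containing $\lambda=0$ on which this linear map is invertible. The sources are dust ($p_m=0$) and radiation ($p_r=\rho_r/3$), both of positive density. We assume that they do not interact, in the sense that their contributions to the right-hand side of (\ref{cov}) are separately conserved. Then $\varrho_i>0$, $\Pi_i=w_i\varrho_i$ and $\varrho_i\propto a^{-\gamma_i}$, where
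\begin{equation}
w_m=-\frac{\lambda}{16\pi+3\lambda},\qquad w_r=\frac{2\pi}{6\pi+\lambda},\qquad\gamma_i=3(1+w_i).
\end{equation}
Since $w_r>w_m$, radiation dominates as $a\to0$. The densities at $a=1$ are fixed throughout.

The scalaron is driven by the effective trace
\begin{equation}\label{S}
S=\varrho-3\Pi=(8\pi+3\lambda)\rho_m+\tfrac43\lambda\rho_r .
\end{equation}
Let a prime denote $d/dN$, where $N=\ln a$. For $\lambda\geq0$ we put $\gamma=-S'/S$, and then
\begin{equation}\label{gam}
0<S\leq2\varrho,\qquad 2<\gamma_m\leq3<\gamma_r\leq4,\qquad\gamma_m\leq\gamma\leq\gamma_r .
\end{equation}
For $\lambda=0$ we have $\gamma=3$. For $\lambda>0$ it decreases from $\gamma_r$ to $\gamma_m$.

\section{Field Equations and Solutions}

Consider the metric $ds^2=dt^2-a^2d{\bf x}^2$. From now on we use the sign convention $R=6(\dot H+2H^2)$, so a function $f(R)$ of \cite{Sahoo} becomes $-f(-R)$. We assume that $f$ is of class $C^3$ on an interval $[R_-,\infty)$ with $R_->0$, and that
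\begin{itemize}
\item[(A1)] $f_R>0$, $f_{RR}>0$ and $U\equiv Rf_R-f>0$ on this interval;
\item[(A2)] $f_R\to1$ as $R\to\infty$, and $\liminf_{R\to\infty}(-Rf_{RRR}/f_{RR})>k$ for some $k>2$.
\end{itemize}
By (A2), $f_{RR}=O(R^{-k})$. Hence $U$ increases to a finite limit $2\Lambda>0$, and $f=R-2\Lambda+o(1)$. We choose the unit of time so that $\Lambda=1$.

The variable $\e=1-f_R$ is positive and decreases with $R$. The value $\e=0$ corresponds to $R=\infty$. We regard $R$ as a function of $\e$ and define
\begin{equation}
W=2f-Rf_R,\qquad V=\int_0^\e R\,d\e=2-U,\qquad B=\int_0^\e W\,d\e .
\end{equation}
Both integrals converge, so $V$ and $B$ are bounded. GR with the same effective sources and cosmological constant $\Lambda$ has
\begin{equation}
3\Hb^2=\varrho+1,\qquad \bar R=S+4,\qquad\bar w=\frac{\Pi-1}{\varrho+1}.
\end{equation}

The Friedmann equation of (\ref{cov}) and the definition of $R$ read
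\begin{equation}\label{sys}
3H^2(1-\e-\e')=D,\qquad H'=\frac{R}{6H}-2H,\qquad D\equiv\varrho+\frac U2=3\Hb^2-\frac V2>0 .
\end{equation}
The spatial field equation follows from the Bianchi identity. By a \emph{solution} we mean a maximal solution of (\ref{sys}) with $H>0$ and $R_-<R<\infty$. Differentiating $\dot\e=H(1-\e)-D/(3H)$ and using $\varrho'+4\varrho=S$ gives the trace equation
\begin{equation}\label{trace}
\ddot\e+3H\dot\e=\tfrac13(W-S).
\end{equation}
The scalaron energy and its derivative are therefore
\begin{equation}\label{E}
E=\tfrac12\dot\e^2+\tfrac13(S\e-B),\qquad E'=-3\dot\e^2+\tfrac13\e S' .
\end{equation}
For $\lambda\geq0$ the energy decreases strictly. The late-time statement needs one more condition:
\begin{itemize}
\item[(A3)] $B\leq0$ at $R=R_-$, and $W$ has exactly one zero $R_{\rm dS}$ in $(R_-,\infty)$.
\end{itemize}

\begin{theorem}\label{main}
Assume {\rm(A1)}, {\rm(A2)} and $\lambda>-4\pi$.

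{\rm(i)} A solution that extends to $a\to0$ with $R$ unbounded there exists if and only if $\lambda\geq0$. It is then unique, and we call it the regular solution. It has $E<0$, and $f_R\to1$, $H/\Hb\to1$ as $a\to0$.

In the remaining parts $\lambda\geq0$, and the constants $C$ and $S_0$ depend only on $f$ and $k$.

{\rm(ii)} If $\lambda\leq16\pi/3$ or $k\geq5/2$, the regular solution satisfies
\begin{equation}\label{track}
\dot R\leq0,\qquad\left|\frac{H^2}{\Hb^2}-1\right|\leq CS^{1-k},\qquad|w_{\rm eff}-\bar w|\leq CS^{(1-k)/2}
\end{equation}
whenever $S\geq S_0$. In the other cases, (\ref{track}) holds for all sufficiently small $a$.

{\rm(iii)} Once a solution has $E<0$, it obeys $|H^2/\Hb^2-1|\leq CS^{(1-k)/2}$ for as long as $S\geq S_0$. If {\rm(A3)} holds, it exists for all future time, with $R\to R_{\rm dS}$, $H^2\to R_{\rm dS}/12$ and $w_{\rm eff}\to-1$.

{\rm(iv)} There is an $a_1>0$ with the following property. Every solution other than the regular one that has $E\leq0$ at some $a\leq a_1$ starts from a sudden singularity. That is, $R\to\infty$ at a finite past time, while $a$ and $H$ tend to finite positive limits.
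\end{theorem}

We prove the theorem first and then apply it to particular models. The letters $c$ and $C$ denote positive constants, and ``early'' means for all sufficiently negative $N$. We take $\lambda\geq0$ except in Sec.~\ref{neg}.

\subsection{Preliminary estimates}

For large $R$ we have $W=R-4+o(1)$ and $W_R=f_R-Rf_{RR}\to1$. We may therefore write $\e=e(W)$ there and define
\begin{equation}\label{kappa}
j=-\frac{de}{dW}=\frac{f_{RR}}{W_R},\qquad
\kappa=-\frac{d\ln j}{d\ln W}=-\frac{Wf_Rf_{RRR}}{f_{RR}W_R^2}.
\end{equation}
By (A2) there is an $R_+>R_-$ such that
\begin{equation}\label{Rplus}
W>0,\quad W_R>0,\quad f_{RRR}<0,\quad\kappa\geq k\qquad\text{for }R\geq R_+ .
\end{equation}
In this range $B>W\e>0$. Fix $S_+>\max_{[R_-,R_+]}B/\e$. Since $E\leq0$ implies $S\e\leq B$, the conditions $E\leq0$ and $S\geq S_+$ force $R>R_+$.

From $\e=O(R^{1-k})$ we get $R,W\leq C\e^{-1/(k-1)}$, and so $V,B\leq C\e^{(k-2)/(k-1)}$. Consequently
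\begin{equation}\label{apriori}
E\leq0\quad\Longrightarrow\quad\e\leq CS^{1-k},\qquad V+\dot\e^2\leq CS^{2-k}.
\end{equation}
We shall use the Friedmann equation in the two forms
\begin{equation}\label{H}
H=\frac{\dot\e+\sqrt{\dot\e^2+4f_RD/3}}{2f_R},\qquad
\frac{H^2}{\Hb^2}=\frac{1-V/(6\Hb^2)}{1-\e-\e'} .
\end{equation}
Since $6\Hb^2\geq S$, the first form and (\ref{apriori}) give the estimate in part (iii). The first form also gives
\begin{equation}\label{Hup}
H\leq C(\dot\e+\Hb)\qquad\text{when }\dot\e\geq0 .
\end{equation}

As $a\to0$, we have $S\propto a^{-3}$ and $\Hb\asymp a^{-2}$ if $\lambda=0$, and $S\asymp\Hb^2$ if $\lambda>0$. In both cases $S/\Hb\to\infty$ and $a\Hb\to\infty$. Thus, for any fixed $E_0$, at early times
\begin{equation}\label{bdd}
E\leq E_0\quad\Longrightarrow\quad\e=O(1/S),\qquad\dot\e=O(1),\qquad H=\Hb+O(1).
\end{equation}

\subsection{Existence of the regular solution}

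For $S\geq S_+$, the force in (\ref{trace}) vanishes at $\e_*=e(S)$. This point moves with $\e_*'=\gamma Sj(S)>0$. Put $v=\dot\e$, $v_*=H\e_*'$ and
\begin{equation}
K=\tfrac12v^2-vv_*+P,\qquad P=\frac13\int_S^W(s-S)j(s)\,ds\geq0 .
\end{equation}
The inequality $K<0$ implies $0<\e'<2\e_*'$.

Let $N_1$ be the largest number such that
\begin{equation}\label{N1}
S\geq S_+,\qquad(k-1)\gamma+\gamma_m\geq5\qquad\text{for all }N\leq N_1 .
\end{equation}
The second inequality holds at early times, where $\gamma\geq3$. It holds at all times if $k\gamma_m\geq5$. This is the case when $k\geq5/2$, and also when $\lambda\leq16\pi/3$, since then $\gamma_m\geq5/2$.

\begin{lemma}\label{trap}
If $E<0$ and $K<0$ at some $N<N_1$, the solution exists up to $N_1$ and both inequalities persist.
\end{lemma}

\pf The energy decreases, so $R>R_+$ and $\dot\e$ is bounded. The bound $B\geq-3E$ keeps $\e$ away from zero. By (\ref{H}), the solution continues to $N_1$.

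We have $3\dot P=(S-W)v+\dot S(\e-\e_*)$. Together with (\ref{trace}), this gives
\begin{equation}\label{Kdot}
\dot K=-3Hv(v-v_*)-v\dot v_*-\frac{\gamma HS}{3}\int_S^W[j(S)-j(s)]\,ds .
\end{equation}
The function $sj(s)$ decreases by (\ref{Rplus}). For either order of $S$ and $W$, therefore,
\[
S\int_S^W[j(S)-j(s)]\,ds-3P=\int_S^W[Sj(S)-sj(s)]\,ds\geq0 .
\]
So the last term of (\ref{Kdot}) is at most $-\gamma HP$.

Since $R>0$, we have $\dot H\geq-2H^2$. Hence $\dot v_*\geq Hv_*(\e_*''/\e_*'-2)$. For $v\geq0$ it follows that
\begin{equation}\label{Kineq}
K'+\gamma K\leq-v\left[\left(3-\frac\gamma2\right)v+\left(\frac{\e_*''}{\e_*'}+\gamma-5\right)v_*\right].
\end{equation}
Now $\e_*''/\e_*'=\kappa(S)\gamma+S''/S'$ and $S''/S=\gamma^2+(\gamma_r-\gamma)(\gamma-\gamma_m)$. By (\ref{gam}), $\gamma_r-\gamma\leq\gamma$. Thus
\[
\frac{\e_*''}{\e_*'}+\gamma=\kappa\gamma-\frac{(\gamma_r-\gamma)(\gamma-\gamma_m)}{\gamma}\geq(k-1)\gamma+\gamma_m\geq5 .
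\]
While $K<0$ we have $v>0$, so (\ref{Kineq}) gives $(K/S)'\leq0$. Hence $K$ cannot reach zero.\eop

Take a sequence $N^{(n)}\to-\infty$. At $N^{(n)}$ prescribe $\e=\e_*$ and a positive $\dot\e$ so small that $E<0$ and $K<0$. This is possible because $P=0$ and $B>S\e$ at $\e_*$. By Lemma~\ref{trap}, these solutions reach $N_1$ and have decreasing $R$.

The second equation in (\ref{sys}) can be written as
\begin{equation}\label{int}
(a^4H^2)'=\tfrac13a^4R .
\end{equation}
Integration over $[N-1,N]$ gives $R\leq12H^2/[1-\exp(-4)]$ for $N\geq N^{(n)}+1$. On compact intervals of $N$, the values of $H$ are bounded above and away from zero, uniformly in $n$, by (\ref{apriori}) and (\ref{H}). The solutions therefore stay in a compact part of the phase space on each such interval.

By the Arzel\`a-Ascoli theorem, a subsequence converges to a solution on $(-\infty,N_1]$ with
\begin{equation}\label{reg}
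E\leq0,\qquad0\leq\e'\leq2\gamma Sj(S)\leq CS^{1-k}.
\end{equation}
As $E$ decreases strictly, $E<0$. By (\ref{apriori}), $\e\to0$ as $a\to0$. Equations (\ref{apriori}), (\ref{H}) and (\ref{reg}) give the first two statements in (\ref{track}).

For the third, let $N\leq N_1-1$ and $0<\sigma\leq1$. Equation (\ref{int}) also holds for $\Hb$ and $\bar R$. The averages of $R-\bar R$ with weight $a^4$ over $[N-\sigma,N]$ and $[N,N+\sigma]$ are therefore $O(\Hb^2S^{1-k}/\sigma)$. Since $R$ is monotone, $R(N)$ lies between its two averages. Also $|\bar R'|\leq24\Hb^2$. Hence
\[
|R-\bar R|\leq C\Hb^2\left(\sigma+S^{1-k}/\sigma\right).
\]
Choose $\sigma=S^{(1-k)/2}$ and use $w_{\rm eff}=1/3-R/(9H^2)$. With $S_0$ large enough, this proves part (ii) for the solution just constructed.

\subsection{Uniqueness}

\begin{lemma}\label{uniq}
A solution that extends to $a\to0$ with $E$ bounded above coincides with the solution constructed above.
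\end{lemma}

\pf Tildes denote the second solution, and plain symbols the constructed one. Put
\[
\Delta=\tilde\e-\e,\qquad\eta=\tilde H-H,\qquad X=\tilde R-R,\qquad q=\frac{D}{3H^2},\qquad r=\frac{R}{6\tilde H^2},
\]
and define the relative energy
\begin{equation}
Y=M+2q\eta^2,\qquad 3M=R\Delta-(\tilde V-V).
\end{equation}
Since $R(\e)$ decreases, $0\leq3M\leq-X\Delta$. Moreover $M=0$ only if $\Delta=0$. Subtracting the two copies of (\ref{sys}) gives the exact equations
\begin{align}
\Delta'&=-(1-r)\Delta-\frac{M}{2\tilde H^2}+\frac{q\eta(\tilde H+H)}{\tilde H^2},\\
\eta'&=\frac{X}{6\tilde H}-\left(2+\frac{R}{6H\tilde H}\right)\eta,\qquad
\frac{(a\tilde H)'}{a\tilde H}=\frac{X}{6\tilde H^2}+r-1 .
\end{align}

At early times both curvatures exceed $R_+$, by (\ref{bdd}). In that range $R(\e)$ is convex, because $f_{RRR}<0$. Since $\e'\geq0$,
\[
3M'=-X\Delta'-\e'\left(X-\frac{dR}{d\e}\Delta\right)\leq-X\Delta' .
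\]
Now differentiate $Y/(a\tilde H)$. The terms containing $XM$ cancel. Those containing $X\eta$ are proportional to $-(\tilde H+H)+2\tilde H-\eta=0$. What remains is
\begin{equation}\label{mono}
a\tilde H\left(\frac{Y}{a\tilde H}\right)'\leq(1-r)\left(M+\frac{X\Delta}{3}\right)
+2q\eta^2\left(\frac{q'}{q}-3-r-\frac{R}{3H\tilde H}\right).
\end{equation}

By (\ref{track}) and (\ref{bdd}), $r\to(1-3w_r)/2<1$ as $a\to0$. Also $D'=\varrho'-R\e'/2\leq-2\varrho$, and $D\leq2\varrho$ at early times. Thus
\[
\frac{q'}{q}=\frac{D'}{D}+4-\frac{R}{3H^2}\leq3 .
\]
Both terms on the right of (\ref{mono}) are nonpositive, so $Y/(a\tilde H)$ is nonincreasing at early times.

It remains to find its limit as $a\to0$. By (\ref{bdd}), $q\to1$, $\eta=O(1)$ and $3M\leq R\tilde\e+V=O(1+R/S)$. If $\lambda>0$, then $R/S=O(1)$. If $\lambda=0$, then $R=o(\Hb^2)$ by (\ref{track}), so $R/S=o(1/a)=o(a\Hb)$. In both cases $Y/(a\tilde H)\to0$. A nonnegative, nonincreasing function with limit zero at $N=-\infty$ vanishes. Hence $\Delta=\eta=0$.\eop

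\begin{lemma}\label{unb}
If a solution extends to $a\to0$ with $R$ unbounded there, then $E$ is bounded above.
\end{lemma}

\pf Suppose instead that $E\to\infty$ as $a\to0$. At an early critical point of $\e$ we have $W<S$. For $R>R_+$ this follows from $S\e=3E+B>W\e$, and for $R\leq R_+$ from $S\to\infty$. By (\ref{trace}), every early critical point is a strict maximum, so there is at most one. Since $\liminf\e=0$, we conclude that $\dot\e>0$ at early times and $\e\to0$.

Equation (\ref{trace}) then gives
\[
\left[a^6\left(\tfrac12\dot\e^2-\tfrac13B\right)\right]'=-a^6\left(\tfrac13S\e'+2B\right)\leq0 .
\]
If the bracket were positive at an early time, we would have $\dot\e\geq ca^{-3}$ at all earlier times. As $\Hb=O(a^{-2})$, (\ref{Hup}) would give $\e'\geq c$ on a half-line, which contradicts $\e>0$.

Therefore $\dot\e^2\leq2B/3\to0$. It follows that $S\e\to\infty$, while $W\e<B\to0$. Thus $W<S$, and the positive quantity $a^3\dot\e$ decreases with $N$ at early times. This contradicts $a^3\dot\e\to0$ as $a\to0$.\eop

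Lemmas~\ref{uniq} and~\ref{unb} complete part (i) for $\lambda\geq0$.

\subsection{The past of the neighbouring solutions}

We first show that no solution can pass from $E=2$ to $E=1$ at sufficiently early times. By (\ref{bdd}), during such a passage $R>R_+$, $B\leq1/10$, $\e=O(1/S)$ and $H/\Hb$ is close to one. These bounds are uniform over solutions. From (\ref{E}), $|E'|\leq6(E+B/3)<13$. The passage therefore contains an interval $J$ of length $1/13$ in $N$.

At points of $J$ with $|\dot\e|<1$ we have $S\e>3/2\geq15B>15W\e$. In particular every critical point of $\e$ in $J$ is a strict maximum, so $\e$ has at most two monotone pieces there. At points with $|\dot\e|\geq1$ we have $W\leq|\dot B|$. Hence $W\leq S/15+|\dot B|$ throughout $J$, and $\int_J|\dot B|\,dt\leq1/5$. Integrating (\ref{trace}) gives
\[
[\dot\e]_J+3\int_JH\dot\e\,dt\leq-\frac{14}{45}\int_JS\,dt+\frac1{15}.
\]
The left-hand side is $O(1)+O(\Hb/S)$. The integral on the right is at least $cS/\Hb$, which tends to infinity. This is a contradiction if the passage lies in $a\leq a_1$, with $a_1$ small enough.

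A solution with $E\leq0$ at some $a\leq a_1$ thus has $E<2$ throughout its past. If it is not the regular solution, Lemma~\ref{uniq} shows that it begins at a finite value of $N$. Near that value $R>R_+$, $\dot\e$ is bounded, and $H$ is bounded above and away from zero. So $\e$ has a limit, which must be zero because otherwise the solution could be continued. Since $E$ is monotone, $\dot\e^2$ has a limit, and by continuity so does $\dot\e$. By (\ref{H}), $H$ has a finite positive limit. This proves part (iv).

\subsection{Negative coupling}\label{neg}

Let $-4\pi<\lambda<0$, and suppose that a solution extends to $a\to0$ with $R$ unbounded. By (\ref{S}), $S\leq-c\Hb^2$ at early times, while $W$ is bounded below. The quantity $Q=a^3\dot\e$ then increases, since $Q'=a^3(W-S)/(3H)$.

If $Q\leq0$ at some early time, then $\e$ grows towards the past and $R$ is bounded. Hence $Q>0$ at early times. With $A=a^3\Hb$, (\ref{Hup}) gives $Q'\geq cA^2/(Q+A)$. On $[N-1,N]$ the function $A$ varies by a bounded factor and $Q\leq Q(N)$. Integration yields $Q(Q+A)\geq cA^2$, and so $\dot\e\geq c\Hb$. By (\ref{Hup}) again, $\e'\geq c$ on a half-line, which contradicts $\e>0$. This completes part (i).

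\subsection{The de Sitter future}

Let $\lambda\geq0$, assume (A3), and suppose that $E(t_0)<0$. Then $B\geq-3E(t_0)>0$ for $t\geq t_0$. Since $B\leq0$ at $R_-$ and $B\to0$ as $R\to\infty$, the curvature stays in a compact subinterval of $(R_-,\infty)$. Also $\dot\e$ is bounded. As $D\geq U(R_-)/2$, (\ref{H}) bounds $H$ above and away from zero. The solution therefore exists for all $t\geq t_0$, and $a\to\infty$.

The energy is bounded below, so (\ref{E}) gives $\int^\infty\dot\e^2dt<\infty$. By (\ref{trace}), the second and third time derivatives of $\e$ are bounded. It follows that $\dot\e\to0$ and $\ddot\e\to0$. Hence $W\to0$ and $R\to R_{\rm dS}$. At this point $Rf_R=2U$, so $H^2\to U/(6f_R)=R_{\rm dS}/12$. This proves part (iii) and Theorem~\ref{main}.\eop

\subsection{The $f(R,T)=R-2\Lambda[1-\chi(R/R_s)]+\lambda T$ Models}

The Hu-Sawicki, Starobinsky, Tsujikawa and exponential models have, respectively,
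\[
\chi(s)=(1+s^n)^{-1},\qquad(1+s^2)^{-n},\qquad1-\tanh s,\qquad \exp(-s),
\]
with $n>0$. All have $f(0)=0$. The limits in (A2) are $n+2$, $2n+2$, $\infty$ and $\infty$. So (A1) and (A2) hold for every $R_s>0$, with $R_-$ large enough.

Condition (A3) also holds when $R_s/\Lambda$ is small. In each model $\chi\leq Ls|d\chi/ds|$ for large $s$, with some constant $L$. Choose $R_-=2/(1+L)$. As $R_s\to0$, the quantities $\e$, $Rf_{RR}$ and $V=2\chi+R\e$ tend to zero uniformly on $R\geq R_-$, and $f_{RR}>0$ there. This gives (A1) and $W_R>0$. From $W\leq R-4+2V$ and $2\chi\leq LR\e$ we obtain
\[
B\leq\e\,[(1+L)R-4+2V],
\]
which is negative at $R_-$. Thus $W$ changes sign exactly once. For two of the models we now give explicit ranges.

\subsection{The $f(R,T)=R-2\Lambda R/(R+b\Lambda)+\lambda T$ Model}

This is the Hu-Sawicki model with $n=1$. With $\Lambda=1$ and $x=R+b$,
\begin{equation}
\e=\frac{2b}{x^2},\qquad W=\frac{(x-b)(x^2-4x+2b)}{x^2},\qquad B=\frac{2b(2x-b)(x^2-2x+b)}{x^4}.
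\end{equation}
Let $0<b<8/9$, and place $R_-$ at $x=1+\sqrt{1-b}$, where $B=0$. There $x>4/3$ and $b=x(2-x)$, so $f_R>0$. The only larger zero of $W$ is $x=2+\sqrt{4-2b}$. At $R_-$ we have $W<0$, and hence $U=(Rf_R-W)/2>0$. So (A1)--(A3) hold, and
\begin{equation}
R_{\rm dS}=\Lambda\left(2-b+\sqrt{4-2b}\right).
\end{equation}

The error bound can also be made explicit. For $x\geq15$ we have $0<W_R<f_R<1$ and $x-b-4<W<x$. Equation (\ref{kappa}) then gives $\kappa>3W/x>2.02$. Since $B/\e<2x$, we may take $k=2.02$ and $S_+=30$.

Let $S\geq30$. The inequality $E<0$ gives $x>S/2$, so $\e<8b/S^2$ and $V<4b/x<8b/S$. At the point $W=S$ we have $x>S$ and $W_R>1-6/900$. Thus $2\gamma Sj(S)<32.4\,b/S^2$. Inserting these bounds and (\ref{reg}) in (\ref{H}), and restoring $\Lambda$, we find for the regular solution
\begin{equation}\label{HS}
-8b\,\frac{\Lambda^2}{S^2}<\frac{H^2}{\Hb^2}-1<43b\,\frac{\Lambda^2}{S^2}
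\qquad\left(S\geq30\Lambda,\quad0\leq\lambda\leq\frac{16\pi}{3}\right).
\end{equation}
For example, take $\lambda=0$ and $\varrho_m=\frac37\Lambda(1+z)^3$. Then $H^2$ differs from its $\Lambda$CDM value by a fraction smaller than $1.2\times10^{-4}$ at every redshift $z\geq10$, for any amount of radiation.

\subsection{The $f(R,T)=R-2\Lambda[1-\exp(-R/b\Lambda)]+\lambda T$ Model}

With $\Lambda=1$,
\begin{equation}
\e=\frac2b\exp\left(-\frac Rb\right),\qquad W_R=1-\e\left(1+\frac Rb\right),\qquad
B=\e\left[R+b-4+\e\left(\frac{5b}{4}+\frac R2\right)\right].
\end{equation}
Let $0<b\leq1$ and $R_-=2$. For $R\geq2$ we have $\e\leq2\exp(-2)$, $W_R\geq1-6\exp(-2)>0$ and $U=2-\e(R+b)>0$. At $R=2$ the bracket in $B$ is at most $-1+\frac92\exp(-2)<0$. So (A1)--(A3) hold. Any $k>2$ is allowed, and every part of Theorem~\ref{main} applies for all $\lambda\geq0$.

\section{Om Diagnostic Analysis}

The Om diagnostic \cite{Om} is
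\begin{equation}
Om(z)=\frac{H^2(z)/H_0^2-1}{(1+z)^3-1},
\end{equation}
where $H_0$ is the present Hubble parameter. For a prescribed scale factor it is independent of $f$ and $\lambda$. For the regular solution it is a prediction of the theory.

Let $\Omega_i=\varrho_i|_{a=1}/(3H_0^2)$ and $\Omega_\Lambda=\Lambda/(3H_0^2)$; these need not sum to one. Suppose that $\lambda\leq16\pi/3$ or $k\geq5/2$. For $S\geq S_0$, part (ii) gives
\begin{equation}\label{Om}
Om(z)=\frac{\left[\Omega_m(1+z)^{\gamma_m}+\Omega_r(1+z)^{\gamma_r}+\Omega_\Lambda\right](1+\delta)-1}{(1+z)^3-1},
\qquad|\delta|\leq C\left(\frac{\Lambda}{S}\right)^{k-1}.
\end{equation}

The constants do not depend on the densities, and $S\geq\varrho_m$. Let $\varrho_{\rm eq}$ be the value of $\varrho_m$ when $\varrho_m=\varrho_r$. For any fixed tolerance, (\ref{track}) keeps $w_{\rm eff}$ within that tolerance of $w_m$ for $\gamma_m^{-1}\ln(\varrho_{\rm eq}/\Lambda)-O(1)$ e-folds. The matter era is thus a long stage of the expansion when $\varrho_{\rm eq}\gg\Lambda$. Its leading contribution to (\ref{Om}) is
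\begin{equation}
Om(z)\simeq\Omega_m(1+z)^{-3\lambda/(16\pi+3\lambda)} .
\end{equation}
In the matter era, therefore, the redshift dependence of $Om$ measures $\lambda$ and is insensitive to the choice of $f$.

\section{Concluding Remarks}

For $\lambda\geq0$, every $f(R)+\lambda T$ model satisfying (A1)--(A3) has exactly one flat solution that emerges from $a=0$ with unbounded Ricci scalar. It begins with $H/\Hb\to1$ and $w_{\rm eff}\to w_r$, passes through a matter era when $\varrho_{\rm eq}\gg\Lambda$, and ends in de Sitter space. The conditions $f_R>0$ and $f_{RR}>0$ hold at all times. The three-stage history sought in \cite{Sahoo} is thereby obtained with dust and radiation alone and without a prescribed expansion law.

Part (iv) makes precise the past singularity found in \cite{AB,Frolov,ABS}. An open set of solutions shares the later history of the regular solution, but all its other members begin at a sudden singularity. Requiring a big bang of the GR type thus fixes both additional initial data of the theory.

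Within this class the trace term does not cure the singularity problem. A negative $\lambda$, however small, removes the regular solution. A positive $\lambda$ leaves the neighbouring solutions singular and gives dust a negative effective pressure. The standard indices $w_r=1/3$ and $w_m=0$ occur only for $\lambda=0$.

These results concern homogeneous flat backgrounds, the field equations (\ref{cov}) and separately conserved effective fluids. We have not treated inhomogeneous perturbations or local tests, and the value of $\Lambda$ remains a parameter. Condition (A3) is sufficient for the de Sitter future, and we do not claim that it is necessary. Lagrangians with an $R^2$ or $\ln R$ term at large curvature, including two of those in \cite{Sahoo}, violate (A2) and need a separate analysis.

\end{document}
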